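# Domains of attraction, strong convergence and optimal rates for a linear coagulation equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the linear Smoluchowski equation for a tagged particle that absorbs scatterers with volume distribution $G$. Niethammer, Nota, Throm and Velázquez proved weak convergence to a self-similar profile when $G(v)\sim v^{-\sigma}$ and $5/3<\sigma<2$. We determine exactly which measures $G$ give a scaling limit, and exactly when the convergence to the profile holds in total variation. We obtain the optimal rate of convergence in a Wasserstein metric. We also find the asymptotic shape of the solution for every $\sigma\ge2$, where a further critical exponent $\sigma=5/2$ appears.

## 1. Introduction

### The model

Let $K(x,v)=(x^{1/3}+v^{1/3})^2$, and let $G$ be a nonzero finite measure on $(0,\infty)$. Write
$$m_q=\int v^qG(dv),\quad \bar G(r)=G((r,\infty)),\quad m(r)=\int_{(0,r]}v\,G(dv),\quad H(r)=\int_{(r,\infty)}v^{2/3}G(dv).$$
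We assume throughout that $m_{2/3}<\infty$, which says that the collision rate is finite. The initial datum $f_0$ is any probability measure on $[0,\infty)$.

A *solution* is a measurable family of subprobability measures $f_t$ on $[0,\infty)$ such that, for all $\varphi\in C_c^1[0,\infty)$,
$$\langle f_t,\varphi\rangle=\langle f_0,\varphi\rangle+\int_0^t\langle f_u,L\varphi\rangle\,du,\qquad L\varphi(x)=\int K(x,v)[\varphi(x+v)-\varphi(x)]\,G(dv).\tag{1}$$
The operator $L$ is bounded on functions supported in a fixed interval $[0,N]$. Hence the solution is unique, and it is the law of the jump process $V_t$ with generator $L$. This process does not explode (Lemma 5).

For $2/3<\alpha<1$ put
$$\sigma=1+\alpha,\qquad\kappa=\alpha-\tfrac23,\qquad\mu=1/\kappa,\qquad G_*(dv)=v^{-1-\alpha}dv.$$
Equation (1) also makes sense for $G_*$, whose operator we call $L_*$.

### Previous results

Nota and Velázquez [NV] derived (1) from a particle system. They also proved that the volume grows like $Ct^3$ when $G$ decays fast enough. For $G(v)\sim v^{-\sigma}$ this covers $\sigma>8/3$.

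The best long-time result I know of is that of Niethammer, Nota, Throm and Velázquez [NNTV]. Let $5/3<\sigma<2$. They show that the equation for $G_*$ has a unique solution starting from $\delta_0$. It is the law of $t^\mu W_\alpha$, where $W_\alpha$ has a smooth density $F_\alpha$. If $G$ has a density with $G(v)\le Cv^{-\sigma}$ and $v^\sigma G(v)\to1$, they prove that $V_t/t^\mu\Rightarrow W_\alpha$ weakly, with no rate. They leave open the description of the distribution for $\sigma>2$, where they expect several critical exponents.

The limit process is a self-similar Markov process. Entrance laws of such increasing processes were constructed in [BC]. Sufficient conditions for weak convergence of Markov chains started at a macroscopic level are given in [BK]. Theorem 1(i) below is in the spirit of those works. They do not give the converse in Theorem 1(iii), nor Theorems 2–4.

### New results

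Define
$$A(r)=\int\min(vr^{-1/3},v^{2/3})\,G(dv),\qquad A(0)=m_{2/3}.$$
This function is continuous, nonincreasing, eventually strictly decreasing, and tends to $0$. For large $t$ define $s(t)$ by $tA(s(t))=1$. Let $RV_\rho$ be the class of functions regularly varying at infinity with index $\rho$.

**Theorem 1 (all scaling limits).**

(i) If $\bar G\in RV_{-\alpha}$ with $2/3<\alpha<1$, then $V_t/s(t)\Rightarrow\gamma_\alpha^{-\mu}W_\alpha$, where $\gamma_\alpha=\frac1{1-\alpha}+\frac1\kappa$.

(ii) If $m\in RV_0$, in particular if $m_1<\infty$, then $V_t/s(t)\to1/27$ in probability.

(iii) Conversely, suppose that for some $f_0$ and some positive function $b$ we have $V_t/b(t)\Rightarrow Y$, where $Y$ is finite and $\mathbb P(Y>0)>0$. Then $G$ satisfies the hypothesis of (i) or of (ii).

(iv) If $H\in RV_0$, which is the borderline case $\sigma=5/3$, then $tA(V_t)$ converges in law to a standard exponential variable.

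**Theorem 2 (strong convergence).** Let $\bar G\in RV_{-\alpha}$ with $2/3<\alpha<1$. The convergence in Theorem 1(i) holds in total variation for every $f_0$ if and only if some convolution power of $G$ is not singular with respect to Lebesgue measure.

In particular, under the hypotheses of [NNTV], the law of $V_t/t^\mu$ converges to $F_\alpha$ in total variation.

For the rate we use
$$d_p(f,g)=\int_0^\infty\big|f([0,y])-g([0,y])\big|\,py^{p-1}dy.$$
For probability measures this is the Wasserstein-1 distance in the variable $x^p$. We apply it to random variables through their laws. Lemma 6 defines an exponent $p_*>\max(\kappa,1-\alpha)$, so the range of $p$ in the next theorem is never empty.

**Theorem 3 (optimal rate).** Let $2/3<\alpha<1$, $0<\delta\le1-\alpha$ and $D(v)=\bar G(v)-v^{-\alpha}/\alpha$. Assume that
$$\int_0^x|D(v)|\,dv\le Cx^{1-\alpha-\delta}\qquad(x\ge1).\tag{2}$$
Let $\max(\kappa,\delta)<p<\min(p_*,\kappa+\delta)$ and $\mathbb EV_0^p<\infty$. Then
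$$d_p(V_t/t^\mu,W_\alpha)\le C't^{-\mu\delta}\qquad(t\ge1).$$
The left side is not $o(t^{-\mu\delta})$ in either of the following cases:

- $\delta=1-\alpha$ and $D_0:=\int_0^\infty D\neq0$;
- $\delta<1-\alpha$ and $D(v)\sim D_0v^{-\alpha-\delta}$ at infinity, with $D_0\ne0$.

For example, the density $(1+v)^{-\sigma}$ gives the optimal rate $t^{-(2-\sigma)/(\sigma-5/3)}$ for every $\sigma\in(5/3,2)$.

For $\sigma\ge2$ the limit in Theorem 1 is a point mass, and the shape of the solution appears after centring the radius $R_t=V_t^{1/3}$. Let $S_\alpha$ be the stable variable with $\mathbb Ee^{i\theta S_\alpha}=e^{\Lambda_\alpha(\theta)}$, where
$$\Lambda_1(\theta)=\int_0^\infty\frac{e^{i\theta z}-1-i\theta z1_{z\le1}}{z^2}dz,\qquad \Lambda_\alpha(\theta)=\int_0^\infty\frac{e^{i\theta z}-1-i\theta z}{z^{1+\alpha}}dz\quad(1<\alpha<2).$$
Put $c_1=m_1/3$ and $c_2=2m_{4/3}/m_1$ when these moments are finite.

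**Theorem 4 (the range $\sigma\ge2$).** In (a)–(c) assume that $\bar G(v)\sim v^{-\alpha}/\alpha$.

(a) If $\alpha=1$, then $3R_t/t-m(t^3\log^2t)+2\Rightarrow S_1$.

(b) If $1<\alpha<3/2$, then $(R_t-c_1t)/b_t\Rightarrow S_\alpha$, where $b_t=\frac13\big(\frac{c_1^{2-2\alpha}}{3-2\alpha}\big)^{1/\alpha}t^{3/\alpha-2}$.

(c) If $\alpha=3/2$, then $(R_t-c_1t-c_2\log t)/b_t\Rightarrow S_{3/2}$, where $b_t=\frac13(c_1^{-1}\log t)^{2/3}$.

(d) If $m_{3/2}<\infty$, in particular if $\sigma>5/2$, then $R_t-c_1t-c_2\log t$ converges almost surely. The limit has a density, and its law depends on $f_0$.

We use Karamata's theorem, the monotone density theorem and Potter's bounds in their standard forms [BGT, §§1.5–1.7]. Positive constants $c,C$ may change from line to line.

## 2. Two a priori bounds

Put $\Delta=(x+v)^{1/3}-x^{1/3}$. We have $(x+v)^{2/3}\le K\le4(x+v)^{2/3}$ and $v/3\le(x+v)^{2/3}\Delta\le v$. Therefore
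$$v/3\le K\Delta\le4v.\tag{3}$$

**Lemma 5.** For all $r,t>0$,
$$\mathbb P(V_t\ge r)\le\mathbb E\min(V_0/r,1)^{1/3}+4tA(r),\qquad \mathbb P(V_t\le r)\le2^{1-tA(r)/12}.$$

*Proof.* Set $V=\infty$ after a possible explosion. Let $\psi(x)=\min(x/r,1)^{1/3}$. Then $L\psi=0$ on $[r,\infty)$. For $x<r$, use (3) when $v\le r$ and $K\le4v^{2/3}$ when $v>r$. This gives $L\psi\le4A(r)$, and the first bound follows. Letting $r\to\infty$ excludes explosion.

Now let $\psi(x)=\min(x/r,8)^{1/3}$, so that $L\psi\ge0$. For $x\le r$, the quantity $K[\psi(x+v)-\psi(x)]$ is at least $vr^{-1/3}/3$ if $x+v\le8r$, and at least $v^{2/3}$ otherwise. So $L\psi\ge A(r)/3$ on $[0,r]$. Since $V$ is nondecreasing,
$$2\ge\mathbb E\psi(V_t)\ge\tfrac13tA(r)\,\mathbb P(V_t\le r).$$
Thus $\mathbb P(V_{12/A(r)}\le r)\le1/2$ for every initial law. Iterate using the Markov property. ∎

## 3. A contraction estimate

Fix $2/3<\alpha<1$. For $0<p<\kappa+1/3$ define
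$$B(p)=\int_0^\infty\partial_x\big\{K(x,v)[(x+v)^p-x^p]\big\}\Big|_{x=1}G_*(dv).$$
The differentiated expression is $O(v)$ at $0$ and $O(v^{2/3}+v^{1/3+p})$ at infinity. So the integral converges, and it is analytic in the strip $0<\operatorname{Re}p<\kappa+1/3$.

**Lemma 6.** There is $p_*\in(\kappa,\kappa+1/3)$ such that $B(p_*)=0$ and $B<0$ on $(\kappa,p_*)$. Moreover $p_*>1-\alpha$.

*Proof.* For $p<\kappa$, homogeneity gives $L_*x^p=M(p)x^{p-\kappa}$, so $B(p)=(p-\kappa)M(p)$. Here $M$ is the Mellin symbol of [NNTV]. Expand $K$, integrate by parts, and evaluate the Beta integrals. With $a_j=\kappa+j/3$, this gives
$$B(p)=\frac{p(p-\kappa)}{\Gamma(1-p)}\Sigma(p),\qquad \Sigma(p)=\sum_{j=0}^2\binom2j\frac{\Gamma(1-a_j)\Gamma(a_j-p)}{a_j}.$$
By analyticity the identity holds on the whole strip.

The function $\Gamma$ decreases on $(-1/3,0)$ and on $(0,1)$. Hence $\Sigma$ increases from $-\infty$ to $+\infty$ on $(\kappa,\kappa+1/3)$. Let $p_*$ be its zero.

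If $\kappa\ge1/6$, then $1-\alpha=1/3-\kappa\le\kappa<p_*$. If $\kappa<1/6$, then $\Sigma(1/3-\kappa)=-T_0+T_1+T_2$, where
$$T_0=\frac{\Gamma(1-\kappa)\Gamma(\frac23+2\kappa)}{\kappa(\frac13-2\kappa)},\quad T_1=\frac{\Gamma(\frac23-\kappa)\Gamma(1+2\kappa)}{\kappa(\frac13+\kappa)},\quad T_2=\frac{\Gamma(\frac13-\kappa)\Gamma(\frac13+2\kappa)}{\frac23+\kappa}.$$
By log-convexity, $\Gamma(x+\frac13)/(x\Gamma(x))$ decreases in $x$. Comparing $x=\frac23+2\kappa$ with $x=\frac23-\kappa$ gives
$$\frac{T_1}{T_0}\le\frac{\frac13-2\kappa}{\frac13+\kappa}\cdot\frac{\frac23+2\kappa}{\frac23-\kappa}=1-\frac{3\kappa}{\frac23-\kappa}.$$
Since $1\le\Gamma(x)\le1/x$ on $(0,1]$,
$$\frac{T_2}{T_0}\le\frac{\kappa(\frac13-2\kappa)}{(\frac23+\kappa)(\frac13-\kappa)(\frac13+2\kappa)}\le\frac{3\kappa}{\frac23+\kappa}.$$
Thus $T_1+T_2<T_0$, so $\Sigma(1-\alpha)<0$. ∎

**Proposition 7.** Let $\kappa<p\le p_*$. Let $g_t$ solve (1) for $G_*$, and let $f_t$ solve (1) for $G$, where $G=G_*$ is allowed. Put $D=\bar G-\bar G_*$. Then
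$$d_p(f_t,g_t)\le d_p(f_0,g_0)+6\int_0^t\langle f_u,\mathcal E\rangle\,du,\qquad \mathcal E(x)=\int_0^\infty(x+v)^{p-1/3}|D(v)|\,dv.$$
In particular, the equation for $G_*$ is a contraction in $d_p$, and its solutions are unique.

*Proof.* **Flux form.** For $x\le y$ and a finite signed measure $\nu$, put
$$j(x,y)=\int_{(y-x,\infty)}K(x,v)G(dv),\qquad J\nu(y)=\int_{[0,y]}j(x,y)\nu(dx).$$
Define $j_*$ and $J_*$ in the same way from $G_*$. By Fubini, $L\varphi(x)=\int_x^\infty j(x,y)\varphi'(y)dy$. Also
$$\int_x^Nj(x,y)dy=\int K(x,v)\min(v,N-x)G(dv)\le C_N,$$
and likewise for $j_*$. So $J\nu$ and $J_*\nu$ lie in $L^1_{\rm loc}[0,\infty)$.

Let $h_t(y)=(f_t-g_t)([0,y])$ and $e_t=(J-J_*)f_t$. Equation (1) says that $h_t=h_0-\int_0^t(J_*(dh_u)+e_u)du$ in $L^1_{\rm loc}$. By the chain rule, almost everywhere,
$$|h_t|\le|h_0|-\int_0^t\operatorname{sgn}(h_u)J_*(dh_u)\,du+\int_0^t|e_u|\,du.\tag{4}$$

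**A Kato inequality.** If $h$ is the distribution function of a finite signed measure on $[0,\infty)$, then for almost every $y$,
$$J_*(dh)(y)=j_*(0,y)h(y)+\int_0^y[h(y)-h(x)]\,\partial_xj_*(x,y)\,dx.$$
The function $|h|$ is also such a distribution function; denote its measure by $d|h|$. Since $j_*\ge0$ and $\partial_xj_*\ge0$, we obtain
$$\operatorname{sgn}(h)J_*(dh)\ge J_*(d|h|).\tag{5}$$

**The weight.** Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\phi(y)=\int_0^ypz^{p-1}\chi(z/N)dz$. We have
$$0\le K[\phi(x+v)-\phi(x)]\le4v(x+v)^{p-1/3}.$$
Since $p>\kappa$ and $\phi$ is bounded, dominated convergence shows that $L_*\phi$ is continuous on $[0,\infty)$. It vanishes for $x\ge2N$.

For $y\ge x$ we have $\phi'(y)\le\chi(x/N)py^{p-1}$, with equality at $y=x$. Hence, for $x>0$,
$$\begin{aligned}(L_*\phi)'(x)&=\int\big\{\partial_xK\,[\phi(x+v)-\phi(x)]+K\,[\phi'(x+v)-\phi'(x)]\big\}G_*(dv)\\&\le\chi(x/N)B(p)x^{p-\kappa-1}\le0.\end{aligned}$$
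Consequently
$$\int\phi'J_*(d|h|)\,dy=\int L_*\phi\;d|h|=-\int(L_*\phi)'|h|\,dx\ge0.$$
Multiply (4) by $\phi'$, integrate, use (5), and let $N\to\infty$. This gives
$$d_p(f_t,g_t)\le d_p(f_0,g_0)+\int_0^t\!\!\int_0^\infty|e_u(y)|\,py^{p-1}dy\,du.$$

**The error term.** Integration by parts gives
$$(j-j_*)(x,x+z)=K(x,z)D(z)+\int_z^\infty\partial_vK(x,v)D(v)\,dv.$$
Therefore
$$\int_x^\infty|j-j_*|(x,y)\,py^{p-1}dy\le\int_0^\infty|D(v)|\big\{p(x+v)^{p-1}K+[(x+v)^p-x^p]\partial_vK\big\}dv.$$
Now $(x+v)^p-x^p\le v(x+v)^{p-1}$, $v\partial_vK\le\frac23K$ and $p<2/3$. So the right side is at most $6\mathcal E(x)$. ∎

## 4. Proof of Theorem 1

We compactify the rescaled jump measures by allowing mass at $0$ and at $\infty$. Menon and Pego use this device for the solvable nonlinear coagulation equations, whose domains of attraction they classified [MP1, MP2].

### Rescaling

Let $X^r_\tau=V_{\tau/A(r)}/r$. This process solves (1) with $G$ replaced by $G_r$, the image of $r^{2/3}G/A(r)$ under $v\mapsto v/r$. Put $\omega(w)=\min(w,w^{2/3})$. Then $\pi_r=\omega G_r$ is a probability measure, which we regard as a measure on the compact space $[0,\infty]$.

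For $\varphi\in C^1_c[0,\infty)$, the function
$$k_\varphi(x,w)=K(x,w)[\varphi(x+w)-\varphi(x)]/\omega(w)$$
extends to a continuous, compactly supported function on $[0,\infty)\times[0,\infty]$. Its boundary values are $k_\varphi(x,0)=x^{2/3}\varphi'(x)$ and $k_\varphi(x,\infty)=-\varphi(x)$. For a probability measure $\pi$ on $[0,\infty]$ define
$$L_\pi\varphi(x)=\int k_\varphi(x,w)\pi(dw),\qquad a_\pi(\lambda)=\int\frac{\min(w\lambda^{-1/3},w^{2/3})}{\omega(w)}\pi(dw),$$
where the last integrand is also extended continuously. Then $X^r$ has generator $L_{\pi_r}$, and $a_{\pi_r}(\lambda)=A(\lambda r)/A(r)$. By Fubini,
$$\lambda^{1/3}a_\pi(\lambda)=\pi(\{0\})+\frac13\int_0^\lambda y^{-2/3}H_\pi(y)dy,\qquad H_\pi(y)=\int_{(y,\infty]}\max(w^{-1/3},1)\pi(dw).\tag{6}$$
So $a_\pi$ determines $\pi$. By compactness, weak convergence of measures $\pi$ is equivalent to pointwise convergence of the functions $a_\pi$.

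Set $\pi^0=\delta_\infty$, $\pi^{1/3}=\delta_0$, and $\pi^\kappa=\gamma_\alpha^{-1}\omega G_*$ for $0<\kappa<1/3$. Then $a_{\pi^\kappa}(\lambda)=\lambda^{-\kappa}$. Hence, for $0\le\kappa\le1/3$,
$$\pi_r\to\pi^\kappa\iff A\in RV_{-\kappa}.$$

To translate this condition, note that
$$r^{1/3}A(r)=m(r)+r^{1/3}H(r)=\frac13\int_0^ry^{-2/3}H(y)dy.$$

- For $\kappa<1/3$, Karamata's theorem and the monotone density theorem show that $A\in RV_{-\kappa}$ if and only if $H\in RV_{-\kappa}$.
- For $0<\kappa<1/3$, integration by parts and Karamata's theorem show that this is equivalent to $\bar G\in RV_{-\alpha}$. In that case $A(r)\sim\alpha\gamma_\alpha r^{2/3}\bar G(r)$.
- If $r^{1/3}A\in RV_0$, the monotone density theorem gives $H=o(A)$. If $m\in RV_0$, integration by parts gives $r^{1/3}H=o(m)$. So $A\in RV_{-1/3}$ if and only if $m\in RV_0$, and then $A(r)\sim r^{-1/3}m(r)$.

### Compactness

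Suppose $r_n\to\infty$ and $\pi_{r_n}\to\pi$. Then $L_{\pi_{r_n}}\varphi\to L_\pi\varphi$ uniformly, and the functions $\tau\mapsto\mathbb E\varphi(X^{r_n}_\tau)$ are equi-Lipschitz. Along a subsequence, the laws of $X_\tau^{r_n}$ therefore converge vaguely, for every $\tau$, to a solution $g_\tau$ for $L_\pi$ with $g_0=\delta_0$. Lemma 5 gives
$$g_\tau([0,\lambda])\ge1-4\tau a_\pi(\lambda),\qquad g_\tau([0,\lambda))\le2^{1-\tau a_\pi(\lambda)/12}.\tag{7}$$
In particular, if $\pi=\pi^\kappa$ with $\kappa>0$, then $g_\tau$ is a probability measure on $(0,\infty)$ for every $\tau>0$.

### Proof of (i), (ii) and (iv)

In each case it suffices to identify $g$, since $V_t/s(t)=X_1^{s(t)}$.

Let $\pi=\pi^\kappa$ with $0<\kappa<1/3$. Then $L_\pi=L_*/\gamma_\alpha$. By Proposition 7, $g_\tau$ is the law of $(\tau/\gamma_\alpha)^\mu W_\alpha$. This proves (i).

Let $\pi=\delta_0$. Then $L_\pi=x^{2/3}\partial_x$. On $(0,\infty)$ this is transport at speed $1/3$ in the variable $x^{1/3}$. For $0<\epsilon<\tau$, the transport of $g_\epsilon$ already has mass one, so it equals $g_\tau$. Letting $\epsilon\to0$ gives
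$$g_\tau=\delta_{(\tau/3)^3}.\tag{8}$$
This proves (ii).

Let $\pi=\delta_\infty$. Then $L_\pi\varphi=-\varphi$, so $g_\tau=e^{-\tau}\delta_0$. Taking $r=s(t/\tau)$ gives $\mathbb P(tA(V_t)>\tau)=\mathbb P(X^r_\tau<1)\to e^{-\tau}$. This proves (iv).

### Proof of (iii)

We use the following case of [F, VIII.8, Lemma 3]. Let $U$ be monotone and $z_n\to\infty$. Suppose that $nU(z_ny)$ converges on a dense set of $y>0$, to a limit that is finite and positive on some interval. Then $U\in RV_\rho$ for some real $\rho$, and the limit is $Cy^\rho$.

Let $\Pi$ be the set of limit points of $\pi_r$ as $r\to\infty$. It is nonempty and closed. Fix $\pi\in\Pi$, with $r_n$ and $g$ as above.

For fixed $\tau>0$, put $t_n=\tau/A(r_n)$ and $\beta_n=b(t_n)/r_n$. Then $X^{r_n}_\tau=\beta_nV_{t_n}/b(t_n)$. If $\beta_n$ is unbounded, the mass of $g_\tau$ is at most $\mathbb P(Y=0)<1$. For small $\tau$ this contradicts (7). So for small $\tau$, $g_\tau$ is the law of $\beta(\tau)Y$ for some $\beta(\tau)\in[0,\infty)$.

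In particular $g_\tau$ has mass one, which excludes $\pi=\delta_\infty$. Also $\beta(\tau)\to0$ as $\tau\to0$, because $g_\tau\to\delta_0$.

If $\pi=\delta_0$, then (8) shows that $Y$ is constant.

Suppose $\pi\ne\delta_0$. Take $\varphi\in C_c^1[0,\infty)$ equal to $1$ near $0$. Differentiating (1) at $\tau=0$ gives
$$\tau^{-1}\mathbb E[1-\varphi(\beta(\tau)Y)]\to-L_\pi\varphi(0)=\int_{(0,\infty]}(1-\varphi(w))\max(w^{-1/3},1)\,\pi(dw).$$
Hence $n\,\mathbb P(\beta(1/n)Y>y)\to H_\pi(y)$ at continuity points of $H_\pi$. This limit is finite, and it is positive for small $y$. By the quoted lemma, $\mathbb P(Y>\cdot)\in RV_{-\kappa}$ and $H_\pi(y)=Cy^{-\kappa}$ for some $\kappa\ge0$. Thus $Y$ is unbounded, and $\kappa$ depends only on $Y$. By (6), $\kappa<1/3$ and
$$a_\pi(\lambda)=(1-\theta)\lambda^{-1/3}+\theta\lambda^{-\kappa}\quad\text{for some }\theta\in(0,1].$$

Since $Y$ cannot be both constant and unbounded, either $\Pi=\{\delta_0\}$ or $\delta_0\notin\Pi$. The first alternative is the hypothesis of (ii).

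Consider the second. For each $\epsilon>0$, the measures $\pi_{\epsilon r_n}$ converge to an element of $\Pi$ whose function $a$ is $a_\pi(\epsilon\lambda)/a_\pi(\epsilon)$. If $\theta<1$, this tends to $\lambda^{-1/3}$ as $\epsilon\to0$. Then $\delta_0\in\Pi$, a contradiction. So $\theta=1$ for every $\pi\in\Pi$, that is, $\Pi=\{\pi^\kappa\}$. We have excluded $\kappa=0$, so the hypothesis of (i) holds. ∎

## 5. Proof of Theorem 2

Write $\|\cdot\|$ for the total variation norm. Put $r=s(t)$ and $X=X^r$. Let $\nu_t$ be the law of $X_1$ and $\nu$ its weak limit. We first assume that some convolution power of $G$ is not singular.

**Step 1: regularity at intermediate scales.** We adapt the method of freezing coefficients over a short time from [FP, DF].

By regular variation and Potter's bounds, there is $v_0$ such that, for $1\le|\xi|\le r/v_0$,
$$\int(1-\cos\xi w)\,G_r(dw)\ge c\,G_r\big((1/|\xi|,2/|\xi|]\big)\ge c\,\frac{\bar G(r/|\xi|)}{\bar G(r)}\ge c|\xi|^{2/3}.\tag{9}$$

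Choose a real Schwartz function $\rho$ whose Fourier transform equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Put $\rho_a(y)=a^{-1}\rho(y/a)$ and $\psi_a=\rho_a-\rho_{2a}$. The Fourier transform of $\psi_a$ is supported in $\frac1{4a}\le|\xi|\le\frac1a$.

Fix $N>1$. Let $I=[-N,N]$ and $\tilde\nu_t=\mathbb P(X_1\in\cdot\,,\,X_{1/2}\ge1/N)$. We claim that
$$\|\psi_a*\tilde\nu_t\|_{L^1(I)}\le C_Na^{1/5}\qquad(v_0/r\le a\le1/4).\tag{10}$$

Put $\eta=a^{3/5}<1/2$. Condition on the path up to time $1-\eta$, and let $x=X_{1-\eta}\ge1/N$. If $x>2N$, the contribution to (10) is at most $\int_{|y|>N}|\psi_a|\le Ca$.

If $x\le2N$, split the jump rate on $(1-\eta,1]$ as
$$K(x,w)G_r(dw)+[K(X_{\tau-},w)-K(x,w)]G_r(dw).$$
Both terms are nonnegative. Accordingly $X_1=x+Z+Z'$, where $Z$ is compound Poisson with Lévy measure $\eta K(x,w)G_r(dw)$, and $Z'\ge0$.

For $x\le y\le x+1$ we have
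$$K(y,w)\le C_N(1+w^{2/3}),\qquad K(y,w)-K(x,w)\le C_N(y-x)(1+w^{2/3}).$$
Since $\int\omega\,dG_r=1$, we also have $\int(1+w^{2/3})\min(w/z,1)\,G_r(dw)\le2/z$ for $0<z\le1$. The function $\min(\cdot,1)$ is subadditive, so summing over jumps gives first $\mathbb E\min(X_1-x,1)\le C_N\eta$, and then
$$\begin{aligned}\mathbb E\min(Z'/a,1)&\le\mathbb P(X_1>x+1)+\frac{C_N}a\int_{1-\eta}^1\mathbb E\min(X_\tau-x,1)\,d\tau\\&\le C_N(\eta+\eta^2/a)\le C_Na^{1/5}.\end{aligned}$$
As $\|\psi_a(\cdot-z)-\psi_a\|_{L^1}\le C\min(|z|/a,1)$, dropping $Z'$ costs at most $C_Na^{1/5}$.

Finally, $K(x,w)\ge N^{-2/3}$. So (9) and Fourier inversion give
$$\sup_y|\mathbb E\psi_a(y-x-Z)|\le Ca^{-1}\exp(-c_N\eta a^{-2/3})=Ca^{-1}\exp(-c_Na^{-1/15}).$$
This proves (10).

**Step 2: regularity at the microscopic scale.** We show that
$$\|f_t-\delta_z*f_t\|\to0\quad\text{for each fixed }z\in\mathbb R.\tag{11}$$

Let $Q_\lambda$ be the compound Poisson law with Lévy measure $\lambda G$. By hypothesis, $Q_1$ dominates a nonzero bounded density. The convolution square of that density is continuous. So $Q_2\ge\epsilon U$ for some $\epsilon>0$ and some uniform law $U$ on an interval.

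Thus $Q_{2k}$ is a mixture of laws having $U^{*j}$ as a convolution factor, where $j$ is binomial with parameters $k,\epsilon$. The density of $U^{*j}$ is unimodal and its maximum tends to zero, so $\|U^{*j}-\delta_z*U^{*j}\|\to0$. It follows that $\|Q_\lambda-\delta_z*Q_\lambda\|\to0$ as $\lambda\to\infty$.

Fix $n$ and put $u=nr^{-2/3}$. Condition on $V_{t-u}=x\in[r/N,Nr]$. On $(t-u,t]$, split the jump rate into $x^{2/3}G(dv)$ and the nonnegative remainder. The jumps of the first kind have a sum $S$ with law $Q_{ux^{2/3}}$. These laws are tight, since $ux^{2/3}\le nN^{2/3}$.

While $V\le x+M$, jumps of the second kind occur at rate at most $C_M(1+x^{1/3})$. So the probability that one occurs is at most $\mathbb P(S>M)+C_Mu(1+x^{1/3})$. Letting $t\to\infty$ and then $M\to\infty$, we see that this probability tends to zero uniformly in $x$. Therefore
$$\limsup_t\|f_t-\delta_z*f_t\|\le2\limsup_t\mathbb P\big(V_{t-u}\notin[r/N,Nr]\big)+\sup_{\lambda\ge nN^{-2/3}}\|Q_\lambda-\delta_z*Q_\lambda\|.$$
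Let $n\to\infty$ and then $N\to\infty$. Since $V_{t/2}\le V_{t-u}\le V_t$ for large $t$, Theorem 1(i) gives (11).

**Step 3: conclusion.** Fix $a\le1/4$. For large $t$ choose $k$ with $a'=2^{-k}a\in[v_0/r,2v_0/r)$. By (11) and dominated convergence,
$$\|\nu_t-\rho_{a'}*\nu_t\|\le\int|\rho_{ra'}(z)|\,\|f_t-\delta_z*f_t\|\,dz\to0.$$
Summing (10) over dyadic scales gives
$$\|(\rho_{a'}-\rho_a)*\nu_t\|_{L^1(I)}\le C_Na^{1/5}+C\,\mathbb P(X_{1/2}<1/N).$$
By weak convergence, $\rho_a*\nu_t\to\rho_a*\nu$ in $L^1(I)$. Together with tightness, these estimates give
$$\limsup_t\|\nu_t-1_I(\rho_a*\nu)\,dy\|\le C_Na^{1/5}+\epsilon_N,\qquad\text{where }\epsilon_N\to0\text{ as }N\to\infty.$$
The right side is arbitrarily small if we choose $N$ large and then $a$ small. So $\nu_t$ is Cauchy in total variation, and its limit $\nu$ is absolutely continuous.

Conversely, suppose that all convolution powers of $G$ are singular, and take $f_0=\delta_0$. Then $f_t$ is singular for every $t$. It cannot converge in total variation, after rescaling, to an absolutely continuous law. ∎

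## 6. Proof of Theorem 3

Let $g_t$ be the law of $t^\mu W_\alpha$.

**Upper bound.** By (2) and the monotone density theorem, $\bar G\sim\bar G_*$. Hence $A(r)\ge cr^{-\kappa}$ for $r\ge1$. Lemma 5 then gives $\mathbb P(1+V_u\le r)\le2^{1-cur^{-\kappa}}$ for all $r>0$. Consequently $\mathbb E(1+V_u)^{-q}\le C_qu^{-\mu q}$ for every $q>0$.

Take $q=\kappa+\delta-p\in(0,\kappa)$, and note that $p<1/3$. Summing (2) over dyadic intervals gives, for $x\ge1$,
$$\mathcal E(x)\le x^{p-1/3}\int_0^x|D|+\int_x^\infty v^{p-1/3}|D|\le Cx^{-q}.$$
Near $0$ we have $|D(v)|\le Cv^{-\alpha}$. Since $p>\kappa$, this gives $\mathcal E(x)\le\mathcal E(0)<\infty$. Thus $\mathcal E(x)\le C(1+x)^{-q}$, and Proposition 7 yields
$$d_p(f_t,g_t)\le\mathbb EV_0^p+C\int_0^tu^{-\mu q}du\le Ct^{\mu(p-\delta)}\qquad(t\ge1).$$
Dividing both variables by $t^\mu$ divides $d_p$ by $t^{\mu p}$. This proves the upper bound.

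**Optimality.** Choose $N$ with $\mathbb P(2^\mu W_\alpha<N)>0$. Choose a nonincreasing $\varphi\in C_c^2[0,\infty)$ with $\varphi'<0$ on $(0,N)$. Put $r=t^\mu$, and let $\nu_\tau$ now denote the law of $V_{\tau t}/r$. The generator of this rescaled process maps $\varphi$ to $L_*\varphi+\mathcal R_r$, where
$$\mathcal R_r(x)=r^\alpha\int_0^\infty\ell(x,w)D(rw)\,dw,\qquad\ell(x,w)=\partial_w\{K(x,w)[\varphi(x+w)-\varphi(x)]\}.$$
We have $|\ell|\le C(1+w)^{-1/3}$, and $\ell(x,w)\to x^{2/3}\varphi'(x)$ uniformly as $w\to0$. By dominated convergence, $r^\delta\mathcal R_r\to D_0\Xi$ uniformly. In the two cases of the theorem, respectively,
$$\Xi(x)=x^{2/3}\varphi'(x),\qquad \Xi(x)=(\alpha+\delta)\int_0^\infty K(x,w)[\varphi(x+w)-\varphi(x)]\frac{dw}{w^{1+\alpha+\delta}}.$$
In both cases $\Xi$ is bounded, continuous, nonpositive, and negative on $(0,N)$.

Subtracting the two weak formulations gives
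$$\Big[\langle\nu_\tau-g_\tau,\varphi\rangle\Big]_{\tau=1}^{\tau=2}-\int_1^2\langle\nu_\tau-g_\tau,L_*\varphi\rangle\,d\tau=\int_1^2\langle\nu_\tau,\mathcal R_r\rangle\,d\tau.$$
The right side is asymptotic to $r^{-\delta}D_0\int_1^2\langle g_\tau,\Xi\rangle d\tau$, and the constant is nonzero.

The functions $\varphi$ and $L_*\varphi$ have compact support, and their derivatives are $O(x^{-2/3})$, hence $O(x^{p-1})$. So the left side is at most $C\sup_{t\le u\le2t}d_p(V_u/u^\mu,W_\alpha)$ in absolute value. This supremum is therefore at least $ct^{-\mu\delta}$ for all large $t$. ∎

## 7. Proof of Theorem 4

### Preliminaries

The process reaches $[1,\infty)$ in finite time. A finite time shift does not affect (a)–(c), and only shifts the limit in (d). By the strong Markov property, we may assume in the convergence proofs that $V_0\ge1$ is deterministic.

Since $A(r)\ge A(1)r^{-1/3}$ for $r\ge1$, Lemma 5 gives $\mathbb P(R_t\le y)\le2^{1-ct/y}$. Hence
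$$\mathbb ER_t^{-q}\le C_q(1+t)^{-q}\qquad(q>0).\tag{12}$$

For a state $x$ and a jump $v$, write $R=x^{1/3}$, $w=v/x$ and $\Delta_0=v/(3R^2)$. Then
$$0\le\Delta_0-\Delta\le\Delta_0\min(w,1),\qquad K-R^2=R^2(2w^{1/3}+w^{2/3}).\tag{13}$$
Define
$$\Psi(x,\xi)=\int K(e^{i\xi\Delta}-1)\,dG,\qquad I_t(\xi)=\int_0^t\Psi(V_u,\xi)\,du.$$
The next lemma is a standard device (compare [JS, Chapter VIII]).

**Lemma 8.** Let $z_t$ and $b_t\to\infty$ be deterministic. If $I_t(\theta/b_t)-i\theta z_t/b_t$ tends in probability to a constant $\Lambda$, then $\mathbb Ee^{i\theta(R_t-z_t)/b_t}\to e^\Lambda$.

*Proof.* Put $\xi=\theta/b_t$. The process $N_u=\exp(i\xi(R_u-R_0)-I_u(\xi))$ is a local martingale. Its modulus $e^{-\operatorname{Re}I_u}$ is continuous and nondecreasing. Stop it when the modulus reaches $e^{1-\operatorname{Re}\Lambda}$. The stopped process is uniformly bounded and has mean $1$. The probability of stopping before time $t$ tends to zero. Hence $1=e^{-\Lambda}\mathbb Ee^{i\theta(R_t-z_t)/b_t}+o(1)$. ∎

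### The drift

Assume $m_1<\infty$, and put $\Theta(x)=\int K\Delta\,dG\le4m_1$. Then
$$M_t=R_t-R_0-\int_0^t\Theta(V_u)\,du$$
is a martingale. From $K\Delta=v(1+w^{1/3})^2((1+w)^{1/3}-1)/w$ we get
$$|K\Delta-\tfrac v3|\le Cv\min(w^{1/3},1),\qquad|K\Delta-\tfrac v3-\tfrac23vw^{1/3}|\le Cvw^{2/5}.$$
Hence, for $0\le\epsilon\le1/3$,
$$|\Theta-c_1|\le Cm_{1+\epsilon}R^{-3\epsilon},\qquad|\Theta-c_1-\tfrac23m_{4/3}R^{-1}|\le Cm_{7/5}R^{-6/5}.\tag{14}$$

Suppose $m_{7/5}<\infty$, as in (c) and (d). The Burkholder–Davis–Gundy inequality, (3) and $\Delta\le v^{1/3}$ give
$$\mathbb E|M_t|^{4/3}\le C\,\mathbb E\sum_{u\le t}(R_u-R_{u-})^{4/3}\le Cm_{4/3}t.$$
With (12) and (14), this yields $\|R_t-c_1t\|_{L^{4/3}}\le Ct^{3/4}$ for $t\ge1$. By Hölder's inequality and (12),
$$\mathbb E|R_t^{-1}-(c_1t)^{-1}|\le Ct^{-5/4}.$$
This bound is integrable at infinity, and so is $\mathbb ER_t^{-6/5}$. Since $\frac23m_{4/3}/c_1=c_2$, the second estimate in (14) shows that
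$$\int_0^t\Theta(V_u)\,du-c_1t-c_2\log t\quad\text{converges almost surely.}\tag{15}$$

### Proof of (d)

By (3), $\Delta\le v/R^2$, Jensen's inequality and (12),
$$\mathbb E\int_0^\infty\!\!\int K\min(\Delta,\Delta^2)\Big|_{x=V_u}dG\,du\le4\int v\int_0^\infty\min(1,Cvu^{-2})\,du\,G(dv)\le Cm_{3/2}.$$
Split the jumps of $R$ at size $1$. Then $M$ is the sum of an $L^2$-bounded martingale and a martingale of integrable total variation. So $M$ converges almost surely. By (15), $R_t-c_1t-c_2\log t$ has an almost sure limit $Z$.

Given $V_0$, the first holding time $T_1$ is exponential and independent of the process that starts at the first jump. Thus $Z=Z'-c_1T_1$ with $Z'$ conditionally independent of $T_1$, so $Z$ has a density. Replacing $f_0$ by $f_1$ shifts the law of $Z$ by $c_1$, so this law depends on $f_0$.

### Proof of (b) and (c)

Put $e_2(z)=e^{iz}-1-iz$. Then $|e_2'(z)|\le C\min(|z|,1)$. By (3) and (13),
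$$\Psi(x,\xi)=i\xi\Theta(x)+R^2\int e_2(\xi\Delta_0)\,dG+\operatorname{Err}(x,\xi),\tag{16}$$
where
$$|\operatorname{Err}(x,\xi)|\le C|\xi|\int v\min(w^{1/3},1)\min(|\xi|\Delta_0,1)\,G(dv).$$
Take $\xi=\theta/b_t$ with $\theta\ne0$.

Consider the middle term of (16). As $\zeta\to0$, rescaling and dominated convergence give
$$\int e_2(\zeta v)G(dv)=\int_0^\infty i\zeta(e^{i\zeta v}-1)\bar G(v)\,dv=(1+o(1))\Lambda_\alpha(\zeta).$$
Since $R_u\ge1$, the time integral of the middle term is
$$\big(\Lambda_\alpha(\theta)+o(1)\big)\,(3b_t)^{-\alpha}\int_0^tR_u^{2-2\alpha}du.$$
Theorem 1(ii) gives $R_u/u\to c_1$ in probability. By (12), $(R_u/(c_1u))^{2-2\alpha}\to1$ in $L^1$. Also $(3b_t)^\alpha\sim\int_1^t(c_1u)^{2-2\alpha}du\to\infty$. So this time integral tends to $\Lambda_\alpha(\theta)$ in probability.

In case (b), choose $\epsilon$ with $1-1/\alpha<\epsilon<\min(\alpha-1,1/3)$. Then $m_{1+\epsilon}<\infty$ and
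$$|\xi||\Theta-c_1|+|\operatorname{Err}|\le C|\xi|R^{-3\epsilon}.$$
By (12), the time integral of this bound has mean $O(t^{1-3\epsilon}/b_t)=o(1)$. Apply Lemma 8 with $z_t=c_1t$.

In case (c), bound the two minima by $w^{1/3}$ and $(|\xi|\Delta_0)^{1/15}$. This gives
$$|\operatorname{Err}|\le Cm_{7/5}|\xi|^{16/15}R^{-17/15}.$$
By (12), its time integral tends to zero in mean. By (15), Lemma 8 applies with $z_t=c_1t+c_2\log t$.

### Proof of (a)

Here $m(y)=\int_0^y\bar G-y\bar G(y)$ and $\bar G(y)\sim1/y$. So, as $\min(y,y')\to\infty$,
$$m(y')-m(y)=(1+o(1))\log(y'/y)+o(1).\tag{17}$$
In particular $A(r)\sim r^{-1/3}\log r$, and Theorem 1(ii) gives $R_u/(u\log u)\to1$ in probability.

This has two consequences. First, by (12) and uniform integrability, $\mathbb ER_u^{-q}=o(u^{-q})$ for $q>0$. Second, Lemma 5 and Potter's bounds for $A$ on $[1,\infty)$ give $\mathbb P(|\log(V_u/s(u))|>y)\le Ce^{-cy}$, uniformly for large $u$. So $\mathbb E|\log(R_u/(u\log u))|\to0$, and therefore
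$$\frac1t\int_0^t\mathbb E\Big|\log\frac{R_u}{t\log t}-\log\frac ut\Big|\,du\to0.\tag{18}$$

Take $b_t=t/3$ and $\xi=3\theta/t$. Put $\Psi_0(x,\xi)=R^2\int(e^{i\xi\Delta_0}-1)\,dG$ and $\lambda=|\xi|R$. By (13),
$$|\Psi-\Psi_0|\le CR^2\int\big[(w^{1/3}+w^{2/3})\min(\lambda w,1)+\min(\lambda w^2,1)\big]G(dv).$$
The integrand increases from $0$, and $\bar G(v)\le C/v$. So we may replace $G(dv)$ by $Cv^{-2}dv$, which gives
$$|\Psi-\Psi_0|\le CR^{-1}(\lambda^{2/3}+\lambda^{1/3})=C\big(|\xi|^{2/3}R^{-1/3}+|\xi|^{1/3}R^{-2/3}\big).$$
Since $\mathbb ER_u^{-q}=o(u^{-q})$, the integral of this bound over $[0,t]$ tends to zero in mean.

Now put $y=R^2t\ge t$. We have $y\bar G(yz)\to1/z$ and $y\bar G(yz)\le C/z$. Hence, uniformly in $R\ge1$,
$$t\Psi_0(x,\xi)=y\int(e^{i\theta v/y}-1)G(dv)=i\theta\,m(R^2t)+\Lambda_1(\theta)+o(1).$$
By (17), (18) and $\int_0^1\log z\,dz=-1$,
$$\frac1t\int_0^tm(R_u^2t)\,du-m(t^3\log^2t)\to-2\quad\text{in probability.}$$
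Thus $I_t(\xi)-i\theta[m(t^3\log^2t)-2]\to\Lambda_1(\theta)$ in probability. Lemma 8 completes the proof. ∎

## References

[BC] J. Bertoin, M.-E. Caballero, Entrance from 0+ for increasing semi-stable Markov processes, *Bernoulli* 8 (2002).

[BK] J. Bertoin, I. Kortchemski, Self-similar scaling limits of Markov chains on the positive integers, *Ann. Appl. Probab.* 26 (2016); arXiv:1412.1068.

[BGT] N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.

[DF] A. Debussche, N. Fournier, Existence of densities for stable-like driven SDE's with Hölder continuous coefficients, *J. Funct. Anal.* 264 (2013).

[F] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[FP] N. Fournier, J. Printems, Absolute continuity for some one-dimensional processes, *Bernoulli* 16 (2010).

[JS] J. Jacod, A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.

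[MP1] G. Menon, R. L. Pego, Approach to self-similarity in Smoluchowski's coagulation equations, *Comm. Pure Appl. Math.* 57 (2004); arXiv:nlin/0306047.

[MP2] G. Menon, R. L. Pego, The scaling attractor and ultimate dynamics for Smoluchowski's coagulation equations, *J. Nonlinear Sci.* 18 (2008); arXiv:nlin/0609026.

[NNTV] B. Niethammer, A. Nota, S. Throm, J. J. L. Velázquez, Self-similar asymptotic behavior for the solutions of a linear coagulation equation, *J. Differential Equations* 266 (2019); arXiv:1804.08886.

[NV] A. Nota, J. J. L. Velázquez, On the growth of a particle coalescing in a Poisson distribution of obstacles, *Comm. Math. Phys.* 354 (2017); arXiv:1608.08118.
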